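\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Capillary solitary waves]{No pure capillary solitary waves exist\\ on vortex sheets or round jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The solitary wave problem at the interface between two irrotational flows, planar or axisymmetric, with surface tension and without gravity, is shown to admit no nontrivial solution whose profile is a graph, whatever the densities, velocities and depths. For a single fluid, and in particular for a capillary jet, overhanging profiles are excluded as well. The proof evaluates the flow force at the highest or lowest point of the wave, and it requires no rate of decay.
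\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note is concerned with steady waves at the interface between two irrotational flows of incompressible inviscid fluids, either in the plane ($n=0$) or symmetric about an axis ($n=1$). The balance of pressure at the interface reads
\begin{equation}\label{E:main}
a_-(1-q_-^2)-a_+(1-q_+^2)=2\sigma\Big(\frac{n\cos\theta}{Y}-\theta'-\frac nd\Big)+2\gamma(Y-d),
\end{equation}
and our aim is to rule out solitary waves when surface tension is the only restoring force. Here $Y$ is the height or the radius of the interface and $\theta$ is its inclination, both as functions of arclength, and $d$ is the undisturbed value of $Y$. The subscripts $-$ and $+$ refer to the lower (inner) and the upper (outer) fluid. The fluids have densities $\rho_\pm\geq0$, far-field velocities $c_\pm$ relative to the wave, and speeds $|c_\pm|q_\pm$ at the interface; we write $a_\pm=\rho_\pm c_\pm^2$. The coefficient of surface tension is $\sigma\geq0$. Gravity enters through $\gamma=(\rho_--\rho_+)g$ if $n=0$, while $\gamma=0$ if $n=1$.

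\medskip

For a single fluid in two dimensions it is by now known which forces can sustain a solitary wave. Hur \cite{Hur12} excluded gravity waves on deep water under a decay hypothesis. Ifrim and Tataru \cite{IT20} removed the hypothesis and also treated pure capillary waves on deep water. The last case, that of pure capillary waves in finite depth, was settled by Ifrim, Pineau, Tataru and Taylor \cite{IPTT22}. Irrotationality matters here, since pure capillary solitary waves do exist on suitable flows of constant vorticity \cite{HLTZ26}. Recently Lokharu and Nilsson \cite{LN26} excluded fully localized gravity waves in three dimensions.

Less is known about two fluids and about jets. Periodic capillary waves were constructed on vortex sheets in \cite{AAW13} and \cite{ASW16}; on jets they were computed in \cite{VMS98} and constructed in \cite{EWW22}. Solitary waves arise when another restoring force is present, namely gravity for interfaces (see \cite{AT86} and \cite{Nil17}) or a magnetic field for ferrofluid jets (see \cite{GN18}). To our knowledge it has remained open whether surface tension alone can sustain them. We show that it cannot.

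\subsection*{Notation}
The fluids fill $\Sigma=\R\times(b_-,b_+)$, where $-\infty\leq b_-<d<b_+\leq\infty$. If $n=1$ then $y$ is the distance from the axis and $b_-\geq0$. A finite $b_\pm$ is a rigid wall, except that $b_-=0$ is the axis when $n=1$. Let
\[
L=\partial_x^2+\partial_y^2-\frac ny\partial_y\qquad\text{and}\qquad m(y)=\int_d^y t^n\,dt,
\]
so that $Lm=0$. If $n=0$ then $y^{\pm n}=1$, and terms with the factor $n$ are absent. A fraction with an infinite denominator is zero. A curve is a \emph{graph} if it meets each line $x=\text{const}$ exactly once; vertical tangents are allowed.

\begin{theorem}\label{T:main}
Let $n\in\{0,1\}$, $\sigma>0$, $\gamma\leq0$ and $a_\pm\geq0$, and let each layer be of finite or infinite depth. Consider a solution of the solitary wave problem \eqref{E:problem} below.

{\rm (a)} If the interface is a graph then $Y\equiv d$.

{\rm (b)} If $a_-=0$ or $a_+=0$ then $Y\equiv d$, whether or not the interface is a graph.
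\end{theorem}

Nothing is assumed about amplitude, sign, symmetry or rate of decay. For $n=0$, part (a) extends the capillary theorems of \cite{IT20} and \cite{IPTT22} to two fluids with any density ratio and any jump in velocity. For $n=1$ it applies to a jet in an ambient fluid. Part (b) for $n=1$ covers a free jet, a film on a rod or inside a tube, and a cylindrical cavity in an unbounded liquid. For $n=0$ it is a version, for classical solutions, of the results in \cite{IT20} and \cite{IPTT22}. Earlier non-existence results for two fluids, due to Sun \cite{Sun97} and to Chen, Walsh and Wheeler \cite{CWW19}, concern infinitely deep layers under gravity. They assume algebraic decay and exclude special classes of waves, such as those of one sign.

\medskip

The difficulty is that, without gravity, the linearized problem has periodic solutions whenever $a_-+a_+>0$. A solitary wave would therefore be embedded in the continuous spectrum. In \cite{Hur12}, \cite{IT20} and \cite{IPTT22} this is overcome by identities of Pohozaev type in conformal variables. But two fluids induce two different conformal parametrizations of the interface, and the axisymmetric problem is not conformally invariant.

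In Section~\ref{S:formulation} we use instead the Pohozaev identity whose weight is a step function. It expresses the conservation of flow force \cite{Ben84}, and we write it in terms of the flow force flux function of Kozlov, Lokharu and Wheeler \cite{KLW21}. For one fluid that function has a sign at the surface, so that the maximum principle applies, as in \cite{KLW21}. For two fluids only the difference of two such functions has a sign.

The new ingredient, in Section~\ref{S:proof}, is to place the step at the highest or the lowest point of the wave. A comparison with solutions in half strips shows that each fluid separately carries a positive excess of flow force across the vertical line through that point. Surface tension cannot make up for the excess, because the interface is horizontal there. In the presence of gravity the same inequality bounds the speed of internal solitary waves; see Corollary~\ref{C:speed}.

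\medskip

The proof of part (a) uses only that the vertical line through one global extremum, off the level $d$, meets the interface once. It thus also excludes, for instance, overhanging waves that are symmetric about such an extremum. It leaves open two-fluid interfaces that fold across all of these lines.

\section{Formulation}\label{S:formulation}

We state the problem and derive from it a pointwise identity along the interface.

\subsection{The free boundary problem}

In the frame of the wave, let $\Gamma=\{(X(s),Y(s)):s\in\R\}\subset\Sigma$ be the interface. We require that
\begin{subequations}\label{E:problem}
\begin{align}
&\text{$s\mapsto(X,Y)$ is injective and $C^2$, and $(X',Y')=(\cos\theta,\sin\theta)$;}\label{E:curve}\\
&\text{$Y(s)\to d$ and $\cos\theta(s)\to1$ as $|s|\to\infty$.}\label{E:flat}
\end{align}
Then $X(s)\to\pm\infty$ as $s\to\pm\infty$, and each vertical line with $|x|$ large meets $\Gamma$ exactly once. The curve divides $\Sigma$ into two simply connected domains, $\Omega_-$ below and $\Omega_+$ above. \emph{The solitary wave problem} asks for such a curve and for functions $\psi_\pm\in C^2(\Omega_\pm)\cap C^1(\overline{\Omega_\pm})$ such that
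\begin{align}
&\text{$L\psi_\pm=0$ in $\Omega_\pm$, and $y^{-n}\nabla\psi_\pm$ extends continuously to $\overline{\Omega_\pm}$;}\label{E:field}\\
&\text{$\psi_\pm=0$ on $\Gamma$, and $\psi_\pm=m(b_\pm)$ on $y=b_\pm$ if $b_\pm$ is finite;}\label{E:kinematic}\\
&\text{$\psi_\pm-m$ is bounded;}\label{E:bounded}\\
&\text{$y^{-n}\nabla\psi_\pm\to(0,1)$ as $|x|\to\infty$, uniformly in $y$;}\label{E:far}\\
&\text{\eqref{E:main} holds on $\Gamma$, where $q_\pm=Y^{-n}|\nabla\psi_\pm|$.}\label{E:dynamic}
\end{align}
\end{subequations}

The velocity field is $c_\pm y^{-n}(\partial_y\psi_\pm,-\partial_x\psi_\pm)$. Thus \eqref{E:field} says that the flows are irrotational, \eqref{E:kinematic} that the interface and the walls are streamlines, and \eqref{E:bounded} and \eqref{E:far} that the flows are uniform far away. Equation \eqref{E:main} combines Bernoulli's law in each fluid with the Young--Laplace law, the sum of the principal curvatures being $n\cos\theta/Y-\theta'$. If $a_+=0$ then the upper fluid is absent or at rest, and $\psi_+$ may be omitted throughout. The same goes for $a_-=0$.

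\subsection{The maximum principle}

Solutions of $Lf=0$ in open subsets of $\Sigma$ are real analytic; for $n=1$ this is because $y^{-2}f$ is an axisymmetric harmonic function in $\R^5$. We use freely the strong maximum principle, the Hopf boundary point lemma and the interior Schauder estimates; see \cite[Chapters 3 and 6]{GT}. Unbounded domains are handled as follows.

\begin{lemma}\label{L:max}
Let $D\subset\Sigma$ be an open set on which $y$ is bounded above or below. If $f\in C^2(D)\cap C(\overline D)$ is bounded above, $Lf=0$ in $D$ and $f\leq0$ on $\partial D$, then $f\leq0$ in $D$.
\end{lemma}

\begin{proof}
For $n=0$ let $B$ be the logarithm of the distance from a point lying at distance at least one from $D$. For $n=1$ let $B=(x^2+y^2)^{1/2}$. In either case $B\geq0$ and $LB=0$ in $D$, and $B\to\infty$ at infinity. If $f-\epsilon B$ were positive somewhere for some $\epsilon>0$, it would attain a positive interior maximum, contrary to the strong maximum principle.
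\end{proof}

In particular,
\begin{equation}\label{E:sign}
\psi_-\leq0\quad\text{in }\Omega_-\qquad\text{and}\qquad\psi_+\geq0\quad\text{in }\Omega_+.
\end{equation}

When a statement applies to either fluid we drop the subscript and write $\Omega$, $\psi$, $b$ and $q$. Let
\[
w=\psi-m\qquad\text{and}\qquad(u,v)=y^{-n}(w_y,-w_x).
\]
Then $Lw=0$ and
\begin{equation}\label{E:CR}
u_y=v_x,\qquad u_x+v_y+\frac nyv=0.
\end{equation}
If $b$ is infinite then \eqref{E:bounded} and the interior estimate in discs of radius $|y|/2$ give
\begin{equation}\label{E:gradient}
|\nabla w(x,y)|\leq C/|y|\qquad\text{for $|y|$ large, uniformly in $x$.}
\end{equation}
It follows from \eqref{E:field}, \eqref{E:far} and \eqref{E:gradient} that $(u,v)$ is bounded. Moreover $w=-m(Y)$ on $\Gamma$, so that an integration along vertical segments yields
\begin{equation}\label{E:w0}
w(x,y)\to0\quad\text{as $|x|\to\infty$ along each horizontal line in $\Omega$.}
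\end{equation}

\subsection{Reduction to a pointwise identity}

For $n=0$ the function in the next lemma is the irrotational flux function of \cite{KLW21}. For $n=1$ it is, up to sign, the function that Weyl \cite{Wey17} associated with an axisymmetric potential in the study of static gravitational fields.

\begin{lemma}\label{L:flux}
There exists $\Phi\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ such that
\begin{equation}\label{D:Phi}
\Phi_x=-2y^nuv,\qquad\Phi_y=y^n(u^2-v^2)=y^{-n}(w_y^2-w_x^2),
\end{equation}
and such that $\Phi\to0$ both as $y\to b$ and as $|(x,y)|\to\infty$. It satisfies
\begin{equation}\label{E:Phi}
\Phi_{xx}+\Phi_{yy}=\frac ny|\nabla\Phi|\qquad\text{in }\Omega
\end{equation}
and
\begin{equation}\label{E:Phi'}
\frac{d}{ds}\Phi(X,Y)=Y^n(1-q^2)\sin\theta\qquad\text{on }\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:CR},
\[
\big(y^n(u^2-v^2)\big)_x+(2y^nuv)_y=2y^n\Big(u\Big(u_x+v_y+\frac nyv\Big)+v(u_y-v_x)\Big)=0.
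\]
Hence \eqref{D:Phi} determines $\Phi$ in the simply connected domain $\Omega$ up to a constant, and $\nabla\Phi$ is continuous up to the boundary. Note that $|\nabla\Phi|=y^n(u^2+v^2)$, which is $O(y^{-2})$ for large $|y|$ by \eqref{E:gradient}. So $\Phi(x,y)$ has a limit as $y\to b$. The limit does not depend on $x$, because $\Phi_x\to0$ locally uniformly as $y\to b$. Indeed, $v=0$ on a wall, $y^n=0$ on the axis, and \eqref{E:gradient} applies if $b$ is infinite. We choose the constant so that the limit is zero.

If $|x|$ or $|y|$ is large then the vertical segment from $(x,y)\in\overline\Omega$ to the level $b$ lies in $\overline\Omega$, and
\[
\Phi(x,y)=\int_b^yt^n(u^2-v^2)(x,t)\,dt.
\]
By \eqref{E:far}, \eqref{E:gradient} and dominated convergence, this tends to zero at infinity.

Next, using \eqref{E:CR} again,
\[
\Phi_{xx}+\Phi_{yy}=ny^{n-1}(u^2-v^2)+2y^n\big(u(u_y-v_x)-v(u_x+v_y)\big)=ny^{n-1}(u^2+v^2),
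\]
which is \eqref{E:Phi}. Finally $\Gamma$ is a streamline, so that $(1+u,v)=p(\cos\theta,\sin\theta)$ there, with $p^2=q^2$. Substitution gives $(u^2-v^2)\sin\theta-2uv\cos\theta=(1-p^2)\sin\theta$, which is \eqref{E:Phi'}.
\end{proof}

\begin{proposition}\label{P:identity}
Every solution of \eqref{E:problem} satisfies
\begin{equation}\label{E:identity}
a_-\Phi_--a_+\Phi_+=\Big(\gamma-\frac{n\sigma}{d}\Big)(Y-d)^2-2\sigma Y^n(1-\cos\theta)\qquad\text{on }\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:Phi'}, the derivative in $s$ of the left side is $Y^n\sin\theta$ times the left side of \eqref{E:main}. The derivative of the right side is
\[
\big(2\gamma(Y-d)-2\sigma\theta'\big)\sin\theta\quad\text{if }n=0,\qquad
2\sigma\Big(\cos\theta-Y\theta'-\frac Yd\Big)\sin\theta\quad\text{if }n=1.
\]
In both cases this is $Y^n\sin\theta$ times the right side of \eqref{E:main}. The two sides of \eqref{E:identity} therefore differ by a constant, and both tend to zero as $s\to\infty$.
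\end{proof}

\section{Non-existence}\label{S:proof}

If $\gamma\leq0$ then the right side of \eqref{E:identity} is nowhere positive. We therefore look for a point of $\Gamma$ at which $\Phi_->0$ and $\Phi_+<0$ hold together. The following lemma concerns one fluid at a time and makes no use of \eqref{E:main}.

\begin{lemma}\label{L:section}
Let $y_0\in(b_-,b_+)$ and let $I$ be the open interval between $y_0$ and $b$. Suppose that $\{0\}\times I\subset\Omega$, that $w_0:=w(0,y_0)\neq0$, and that either
\begin{itemize}
\item[(i)] $\R\times I\subset\Omega$ and $w(x,y_0)/w_0\leq1$ for all $x\in\R$, or
\item[(ii)] $\Omega\subset\R\times I$ and $(0,y_0)\in\Gamma$.
\end{itemize}
Then
\begin{equation}\label{E:section}
\int_Iy^{-n}(w_y^2-w_x^2)(0,y)\,dy>\frac{w_0^2}{|m(b)-m(y_0)|}.
\end{equation}
\end{lemma}

By \eqref{D:Phi}, the left side of \eqref{E:section} equals $\Phi_-(0,y_0)$ for the lower fluid and $-\Phi_+(0,y_0)$ for the upper one. In electrostatic terms it is proportional to the force between charges of one sign on the two sides of the line $x=0$. The lemma is thus akin to the classical fact that contractions do not increase capacity; see \cite{Lan72}.

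\begin{proof}
Let
\[
e(y)=\frac{m(b)-m(y)}{m(b)-m(y_0)}\quad\text{if $b$ is finite},\qquad e(y)=1\quad\text{otherwise},
\]
and let $h=e-w/w_0$ in $D:=\Omega\cap(\R\times I)$. Then $h$ is bounded, $Lh=0$ and $h(0,y_0)=0$. Moreover $h=0$ on $y=b$ if $b$ is finite.

We claim that $h\geq0$. In case (i) this follows at once from Lemma~\ref{L:max}. In case (ii) we have $w_0=-m(y_0)$ and $d\in I$, whence $\psi/w_0\geq0$ by \eqref{E:sign}. The function $\ell=e+m/w_0$ is affine in $m$, vanishes at $y_0$ and is positive at $d$. So $L\ell=0$ and $\ell>0$ on $I$. Since $h=\ell-\psi/w_0$,
\begin{equation}\label{E:ell}
h\leq\ell\quad\text{in }\Omega\qquad\text{and}\qquad h=\ell\geq0\quad\text{on }\Gamma.
\end{equation}
Lemma~\ref{L:max} now gives the claim in case (ii) as well.

Let $k=h(0,\cdot)$. The function $y^{-n}e'$ is constant. It is zero if $b$ is infinite, while $\int_Ik'\,dy=0$ if $b$ is finite. Substituting $w=w_0(e-h)$, we find that the left side of \eqref{E:section} equals
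\[
\frac{w_0^2}{|m(b)-m(y_0)|}+w_0^2\int_Iy^{-n}\big(k'(y)^2-h_x(0,y)^2\big)\,dy.
\]
All integrals converge, by \eqref{E:gradient} and the boundedness of $(u,v)$. It therefore suffices to show that
\begin{equation}\label{E:goal}
\int_Iy^{-n}h_x(0,y)^2\,dy<\int_Iy^{-n}k'(y)^2\,dy.
\end{equation}

\medskip

We first construct solutions in half strips. Choose $\chi_j\in C_c^\infty(I)$, for large $j$, with $0\leq\chi_j\leq1$. Near a finite end of $I$, let $\chi_j$ pass from $0$ to $1$ at distances between $1/j$ and $2/j$ from the end, with $|\chi_j'|\leq Cj$. Near an infinite end, let it do so for $j\leq|y|\leq2j$, with $|\chi_j'|\leq C/j$. In between let $\chi_j=1$. The function $k$ is bounded and satisfies $|k'|\leq Cy^n$. It thus vanishes at least linearly at each finite end, and at least quadratically at the axis. Hence $\int_Iy^{-n}(\chi_j')^2k^2\,dy=O(1/j)$, and
\begin{equation}\label{E:cutoff}
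\int_Iy^{-n}\big((\chi_jk)'\big)^2\,dy\to\int_Iy^{-n}(k')^2\,dy\qquad\text{as }j\to\infty.
\end{equation}

Let $J_j\subset I$ be a compact interval that contains the support of $\chi_j$ in its interior. Consider the regular Sturm--Liouville operator $-y^n\partial_y(y^{-n}\partial_y)$ on $J_j$ with Dirichlet conditions. Let $\lambda_i^2$, with $\lambda_i>0$, be its eigenvalues, and let $\varphi_i$ be its eigenfunctions, orthonormal in $L^2(J_j,y^{-n}dy)$. Define
\[
z_j(x,y)=\sum_i\langle\chi_jk,\varphi_i\rangle\exp(-\lambda_ix)\varphi_i(y)\qquad(x\geq0,\ y\in J_j).
\]
Since $\chi_jk$ lies in the domain of every power of the operator, $z_j$ is bounded and smooth up to the boundary. It solves $Lz_j=0$, equals $\chi_jk$ at $x=0$, and vanishes for $y\in\partial J_j$. By Parseval's identity,
\begin{equation}\label{E:parseval}
\int_{J_j}y^{-n}\big(\partial_xz_j(0,y)\big)^2\,dy=\sum_i\lambda_i^2\langle\chi_jk,\varphi_i\rangle^2=\int_Iy^{-n}\big((\chi_jk)'\big)^2\,dy.
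\end{equation}
Let $M=\sup k$ and let
\[
\beta=\frac2\pi\arctan\frac{|y-y_0|}{x}\quad\text{if }n=0,\qquad\beta=1-\frac{x}{(x^2+y^2)^{1/2}}\quad\text{if }n=1.
\]
Then $L\beta=0$ and $0\leq\beta\leq1$ in $(0,\infty)\times I$. Also $\beta=1$ at $x=0$, and $\beta\to0$ as $x\to\infty$ for fixed $y$. Lemma~\ref{L:max} gives
\begin{equation}\label{E:barrier}
0\leq z_j\leq M\beta.
\end{equation}
In case (ii) it also gives $z_j\leq\ell$, since $\chi_jk\leq\ell$ by \eqref{E:ell}.

\medskip

Next we compare $z_j$ with $h$ on both sides of the line $x=0$. For either sign, the function
\[
f_j^\pm(x,y)=h(\pm x,y)-z_j(x,y)
\]
is a bounded solution of $Lf=0$ in the open set where $x>0$, $y$ is interior to $J_j$ and $(\pm x,y)\in D$. It is nonnegative on the boundary of that set. Indeed, it equals $(1-\chi_j)k$ where $x=0$, it equals $h$ where $y\in\partial J_j$, and it equals $\ell-z_j$ where $(\pm x,y)\in\Gamma$, which happens only in case (ii). Hence $f_j^\pm\geq0$ by Lemma~\ref{L:max}. If $\chi_j(y)=1$ then $f_j^\pm(0,y)=0$, and so $\partial_xf_j^\pm(0,y)\geq0$. Taking both signs, we obtain
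\begin{equation}\label{E:pointwise}
|h_x(0,y)|\leq-\partial_xz_j(0,y)\qquad\text{wherever }\chi_j(y)=1.
\end{equation}

\medskip

It remains to improve \eqref{E:pointwise} uniformly in $j$. Fix an open interval $K$, with compact closure in $I$, such that $\R\times K\subset\Omega$, and fix $y_*\in K$. By \eqref{E:w0}, $h(\pm x,y_*)\to e(y_*)>0$ as $x\to\infty$. We may therefore choose $x_*>0$ such that $h(\pm x_*,y_*)>M\beta(x_*,y_*)$. By \eqref{E:barrier}, $f_j^\pm(x_*,y_*)$ is then bounded below by a positive constant.

For large $j$ the functions $f_j^\pm$ vanish on $\{0\}\times K$. Their odd extensions in $x$ are uniformly bounded solutions of $Lf=0$ in $\R\times K$. Along a subsequence they converge in $C^1_{loc}(\R\times K)$ to solutions $f^\pm$, which vanish at $x=0$, are nonnegative for $x>0$ and are positive at $(x_*,y_*)$. The strong maximum principle and the Hopf lemma imply that $\partial_xf^\pm(0,y)>0$ for $y\in K$. So there exist $\delta>0$ and an open interval $K'\subset K$ such that
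\[
|h_x(0,y)|+\delta\leq-\partial_xz_j(0,y)\qquad(y\in K')
\]
for all large $j$ in the subsequence. Together with \eqref{E:pointwise} and \eqref{E:parseval}, this yields
\[
\int_{\{\chi_j=1\}}y^{-n}h_x(0,y)^2\,dy+\delta^2\int_{K'}y^{-n}\,dy\leq\int_Iy^{-n}\big((\chi_jk)'\big)^2\,dy.
\]
Letting $j\to\infty$ and using \eqref{E:cutoff}, we arrive at \eqref{E:goal}.
\end{proof}

At a highest or lowest point of the interface, one fluid falls under case (i) and the other under case (ii).

\begin{proposition}\label{P:crest}
Consider a solution of \eqref{E:problem} with $a_-+a_+>0$ and with $\gamma$ of either sign. Suppose that $Y$ attains a global maximum or minimum $y_0\neq d$ at $P\in\Gamma$, and that the vertical line through $P$ meets $\Gamma$ only at $P$. Then
\begin{equation}\label{E:crest}
\Big(\gamma-\frac{n\sigma}{d}\Big)(y_0-d)^2>m(y_0)^2\Big(\frac{a_-}{m(y_0)-m(b_-)}+\frac{a_+}{m(b_+)-m(y_0)}\Big).
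\end{equation}
In particular $\gamma>0$.
\end{proposition}

\begin{proof}
After a translation, $P=(0,y_0)$. At $P$ we have $Y'=0$, and so $X'=\pm1$. The function $X$ vanishes only at $P$ and tends to $\pm\infty$ as $s\to\pm\infty$. Hence $\cos\theta=1$ at $P$. Furthermore $\{0\}\times(b_-,y_0)\subset\Omega_-$ and $\{0\}\times(y_0,b_+)\subset\Omega_+$, and $w_0=-m(y_0)\neq0$ for both fluids.

Suppose that $y_0$ is a maximum, so that $y_0>d$ and $w_0<0$. Then $\R\times(y_0,b_+)\subset\Omega_+$, and \eqref{E:sign} gives
\[
w_+(x,y_0)=\psi_+(x,y_0)+w_0\geq w_0.
\]
So the upper fluid satisfies (i) of Lemma~\ref{L:section}. Since $\Omega_-\subset\R\times(b_-,y_0)$, the lower fluid satisfies (ii). If $y_0$ is a minimum then $w_0>0$ and $w_-(x,y_0)\leq w_0$. In this case the lower fluid satisfies (i) and the upper fluid satisfies (ii). Either way,
\[
\Phi_-(P)>\frac{m(y_0)^2}{m(y_0)-m(b_-)}\qquad\text{and}\qquad-\Phi_+(P)>\frac{m(y_0)^2}{m(b_+)-m(y_0)}.
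\]
We multiply these inequalities by $a_-$ and $a_+$, respectively, and add them. Evaluating \eqref{E:identity} at $P$ then gives \eqref{E:crest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $a_-=a_+=0$ then \eqref{E:identity} forces $\cos\theta\equiv1$, because $\sigma>0$ and $\gamma\leq0$. Hence $Y\equiv d$. We assume from now on that $a_-+a_+>0$.

\medskip

(a) If $Y\not\equiv d$ then, by \eqref{E:flat}, $Y$ attains a global maximum or minimum different from $d$. Since $\Gamma$ is a graph, Proposition~\ref{P:crest} applies and gives $\gamma>0$, a contradiction.

\medskip

(b) Exactly one of $a_\pm$ is positive. Let $\Omega$ be the domain of the corresponding fluid, and let $F=\Phi_-$ or $F=-\Phi_+$ accordingly. By \eqref{E:identity}, $F\leq0$ on $\Gamma$. By Lemma~\ref{L:flux}, $F\to0$ as $y\to b$ and at infinity. Moreover \eqref{E:Phi} may be written as
\[
F_{xx}+F_{yy}=V\cdot\nabla F,
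\]
where $V$ is a vector field with $|V|\leq n/y$. Since $V$ is locally bounded in $\Omega$, the strong maximum principle implies that $F\leq0$ in $\Omega$.

Take any $y_0$ strictly between $b$ and the interval $[\inf Y,\sup Y]$. Suppose that $w(\cdot,y_0)\not\equiv0$. By \eqref{E:w0}, $|w(\cdot,y_0)|$ attains a positive maximum, which we may translate to $x=0$. Then (i) of Lemma~\ref{L:section} holds, and so $F(0,y_0)>0$. This is a contradiction.

Therefore $w$ vanishes in an open strip, and by analyticity throughout $\Omega$. On $\Gamma$ this gives $m(Y)=-w=0$, that is, $Y\equiv d$.
\end{proof}

We close with the consequence of Proposition~\ref{P:crest} for waves under gravity.

\begin{corollary}\label{C:speed}
Let $n=0$, $\sigma\geq0$ and $a_-+a_+>0$, and let $b_\pm$ be finite. If \eqref{E:problem} has a solution whose interface is a graph and is not flat, then
\[
\big(\sqrt{\rho_-}\,|c_-|+\sqrt{\rho_+}\,|c_+|\big)^2<(\rho_--\rho_+)g\,(b_+-b_-).
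\]
\end{corollary}

\begin{proof}
Here $m(y)=y-d$. By \eqref{E:crest} and the Cauchy--Schwarz inequality,
\[
\gamma>\frac{a_-}{y_0-b_-}+\frac{a_+}{b_+-y_0}\geq\frac{(\sqrt{a_-}+\sqrt{a_+})^2}{b_+-b_-}.\qedhere
\]
\end{proof}

For $c_-=c_+$ the threshold is the classical speed of an internal front; see \cite{LD97}. Thus a solitary wave whose profile is a graph is slower than the front, whatever its sign and whatever the surface tension.

\end{document}
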